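\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Abf{{\mathbf A}}
\def\Bbf{{\mathbf B}}
\def\dd{{\mathfrak d}}
\def\hhat{{\hat h}}
\def\Kbar{{\bar K}}
\def\Qpbar{{\overline{\QQ}_p}}
\def\Aut{\mathrm{Aut}}
\def\Gal{\mathrm{Gal}}
\def\rd{\mathrm{rd}}
\def\supp{\mathrm{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Uniformly large arboreal Galois groups]{Uniformly large arboreal Galois groups over fields of bounded wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leung and Petsche showed that a postcritically finite rational map and a non-preperiodic base point never generate an abelian extension of a number field. We extend this to all algebraic base fields whose root discriminant is bounded at the primes up to the degree of the map, for instance to maximal tamely ramified extensions. Apart from power, Chebyshev and Latt\`es maps, we prove a large-image theorem which is uniform in the field and in the base point. At every level of the preimage tree, all but boundedly many vertices have an arboreal Galois group containing a fixed open subgroup of the geometric iterated monodromy group. The bound is polynomial in the height of the base point and in the root discriminant at one prime, and it does not involve the degree of the field.
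\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\Kbar$, and a rational function $f\in K(x)$ of degree $d\geq2$. Given a field $K\subseteq L\subseteq\Kbar$, possibly of infinite degree, and a point $\alpha\in\PP^1(L)$, write $L_n(f,\alpha)$ for the extension of $L$ generated by $f^{-n}(\alpha)$, and $L_\infty(f,\alpha)$ for the union of these fields. The arboreal Galois group
\[
G_L(\alpha)=\Gal(L_\infty(f,\alpha)/L)
\]
is a group of automorphisms of the tree of iterated preimages of $\alpha$. The map $f$ is {\em postcritically finite (PCF)} if the union $P$ of the forward orbits of its critical values is finite. It is {\em dynamically affine} if it is conjugate to a power map, a signed Chebyshev polynomial, or a Latt\`es map.

Leung-Petsche \cite{LP} proved that $G_K(\alpha)$ is not abelian when $f$ is PCF and $\alpha$ is not preperiodic. This was a case of a conjecture of Andrews-Petsche \cite{AP}, which has since been settled. The closest results are the following.
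\begin{itemize}
\item[(a)] Ferraguti-Ostafe-Zannier \cite{FOZ} proved that $G_K(\alpha)$ is not abelian when $f$ is not PCF and the backward orbit of $\alpha$ is infinite.
\item[(b)] Ji-Song-Xie \cite{JSX} classified, in all dimensions, the pairs for which $G_K(\alpha)$ is virtually abelian.
\item[(c)] Ferraguti-Pagano \cite{FP} proved that if $f$ is not dynamically affine, then $K^{\mathrm{ab}}$ contains only finitely many points of small canonical height, and hence only finitely many points of any backward orbit.
\item[(d)] For certain PCF maps, Benedetto-Ghioca-Juul-Tucker \cite{BGJT} showed that maximality of $G_K(\alpha)$ can be tested at a finite level.
\end{itemize}

These results concern one number field at a time. We ask how the answer depends on the base field. It must depend on it somehow, since $L$ could be $K_\infty(f,\alpha)$. It turns out to be enough to control wild ramification at small primes. For a number field $L$ and a prime $p$, let
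\[
\rd_p(L)=p^{\,\mathrm{ord}_p(\mathrm{disc}\,L)/[L:\QQ]}
\]
be the $p$-part of the root discriminant. For $L$ of infinite degree, take the supremum over the number fields in $L$. The usual bound for the different gives
\begin{equation}\label{rd}
\rd_p(L')\leq p\,[L':L]\,\rd_p(L),
\end{equation}
and $\rd_p(L')\leq p\,\rd_p(L)$ whenever $L'/L$ is tamely ramified above $p$, whatever its degree.

\begin{thm}\label{MainThm}
Let $f\in K(x)$ be a PCF rational map of degree $d\geq2$. Let $L/K$ be an algebraic extension with $\rd_p(L)<\infty$ for all primes $p\leq d$, and let $\alpha\in\PP^1(L)$ be non-preperiodic. Then $G_L(\alpha)$ is not virtually abelian.
\end{thm}

For dynamically affine maps this comes from local Kummer theory. For all other maps it follows from a much stronger statement, which is our main result. Let $t$ be transcendental, and let $\Lambda$ be the field generated over $\Kbar(t)$ by the iterated preimages of $t$. Let $\Gamma=\Gal(\Lambda/\Kbar(t))$, and let $A$ be the group induced by $\Gal(\Lambda/K(t))$ on the preimage tree of $t$. These are the geometric and arithmetic iterated monodromy groups. For $\beta\notin P$, specialization identifies the trees of $t$ and $\beta$, uniquely up to $\Gamma$, and embeds $G_{L(\beta)}(\beta)$ in $A$. Write $h$ for the absolute logarithmic Weil height.

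\begin{thm}\label{UniformThm}
Let $f\in K(x)$ be PCF of degree $d\geq 2$ and not dynamically affine. There exist a prime $p\leq d$, a constant $\kappa$, and an open normal subgroup $\Gamma_0$ of $\Gamma$, transitive on every level and of index at most $\max(60,4d)$, with the following property. Let $L/K$ be any algebraic extension with $\rd_p(L)<\infty$, let $\alpha\in\PP^1(L)$ be any non-periodic point, and set
\[
B=(2+h(\alpha))\,\rd_p(L).
\]
\begin{itemize}
\item[{\bf(a)}] If $\beta$ is an iterated preimage of $\alpha$ with $[L(\beta):L]\geq B^\kappa$, then $\beta\notin P$ and $G_{L(\beta)}(\beta)\supseteq\Gamma_0$.
\item[{\bf(b)}] For all $n\geq0$ and $D\geq1$, at most $(BD)^\kappa$ points of $f^{-n}(\alpha)$ have degree at most $D$ over $L$.
\end{itemize}
The group $\Gamma_0$ is not virtually solvable. For $p$ one may take the residue characteristic of any place at which $f$ has negative Lyapunov exponent.
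\end{thm}

The bounds do not involve $n$ or $[L:\QQ]$. In particular, a single bound serves for all base points of bounded height in the maximal extension of $K$ tamely ramified above $p$, a field in which the theorems of Northcott and Faltings both fail. Over number fields one obtains a counterpart of the Masser-W\"ustholz estimate \cite{MW} for elliptic curves.

\begin{cor}\label{BoundsCor}
In the setting of Theorem \ref{UniformThm}, the following hold with a constant $\kappa'$ depending only on $f$ and $K$.
\begin{itemize}
\item[{\bf(a)}] The extension $L_n(f,\alpha)/L$ is non-abelian for all $n\geq\kappa'\log B$. Every iterated preimage of $\alpha$ lying in $\PP^1(L^{\mathrm{ab}})$ has degree at most $B^{\kappa'}$ over $L$.
\item[{\bf(b)}] Suppose that $L$ is a number field, and let $M=((2+h(\alpha))[L:\QQ])^{\kappa'}$. Then $G_{L(\beta)}(\beta)\supseteq\Gamma_0$ for all but at most $M$ points $\beta$ of the entire backward orbit of $\alpha$, and each set $f^{-n}(\alpha)$ consists of at most $M$ Galois orbits over $L$.
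\item[{\bf(c)}] If $\alpha\in\PP^1(K)$, then $\rd_p(K_n(f,\alpha))$ grows at least exponentially with $n$.
\end{itemize}
\end{cor}

For these maps, part (b) is a quantitative form of the eventual stability conjectured by Jones-Levy \cite{JL}. Part (c) shows that the finitely ramified towers of Aitken-Hajir-Maire \cite{AHM} are never tame; see Feiner \cite{Feiner} for polynomials with potential good reduction. Independence of the degree also allows infinitely many grand orbits to be treated at once.

\begin{cor}\label{PreperCor}
Let $f\in K[x]$ be a PCF polynomial of prime power degree which is not dynamically affine. There exists $N$ such that $G_{K(\beta)}(\beta)\supseteq\Gamma_0$ for every preperiodic point $\beta\in\Kbar$ of preperiod at least $N$, regardless of its period.
\end{cor}

As in \cite{LP}, the proof sets a local constraint against equidistribution on Berkovich space, but we work at a wild place. The product formula forces a PCF map to have negative Lyapunov exponent at some finite place. At that place we show that a deep preimage $\beta$ nearly generates the module of differentials of its local field. If $\beta$ lifts to an $L(\beta)$-rational point on a cover of $\PP^1$, this bounds the derivation $d/dt$ on the cover. Equidistribution carries the bound to all sheets, and hence to the Galois closure, which is therefore too small to contain the preimages of $t$ at a certain fixed level. So the Galois group at $\beta$ contains a nontrivial normal subgroup of $\Gamma$ to high precision, and group theory does the rest.

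Several ideas are borrowed. Equidistribution of pairs of conjugate points is central in \cite{JSX} and \cite{FP}. Our way of measuring differentials is that of Fontaine and Colmez \cite{Fontaine} and of Iovita-Zaharescu \cite{IZ}, and the Taylor series argument in $\S$\ref{ProofSect} is Dwork's method of generic discs. Finiteness of Julia set symmetries, and commutator arguments like those in $\S$\ref{GroupSect}, were applied to iterated monodromy groups by Peng \cite{Peng}. Proposition \ref{Frattini} plays the role of the Frattini argument in \cite{BGJT}.

Theorem \ref{UniformThm} cannot include every vertex. For $f=x^2-1$, the iterated preimages of $t$ generate all $2$-power roots of $1$ and of $t+1$ (see \cite{ABCCF}), so $G_\QQ(-2)\cap\Gamma$ has infinite index in $\Gamma$ although $-2$ is not preperiodic. Nor can it include dynamically affine maps: for $f=x^6$ and $\alpha=-1$, the preimages $\beta$ of $2$-power order have unbounded degree, and $x^6-\beta$ is reducible over $\QQ(\beta)$. We do not compute $\kappa$, and we do not know whether $h(\alpha)$ can be omitted from $B$ when $L$ is a fixed number field.

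\section{The iterated monodromy group of a PCF map}\label{GroupSect}

From now until the proof of Theorem \ref{MainThm}, the map $f$ is PCF and not dynamically affine. Subgroups of profinite groups are understood to be closed.

For each root $u$ of $f(u)=t$, fix a $\Kbar$-isomorphism from $\Lambda$ onto the field of iterated preimages of $u$ which sends $t$ to $u$. Composing these identifies the subtree below any vertex $u$ with the whole tree. Each $a\in A$ then has a {\em section} $a|_u\in A$, which describes how it maps the subtree at $u$ to the subtree at $a(u)$. Since the identifications are $\Kbar$-linear, $a|_u\in a\Gamma$.

For $H\subseteq A$, let $H_u$ be the stabilizer of $u$, and let $H|_u$ be the group of sections at $u$ of elements of $H_u$. By Galois theory, $A|_u=A$ and $\Gamma|_u=\Gamma$. If $\alpha\notin P$ and $u$ specializes to $\beta$, then $G_L(\alpha)|_u=G_{L(\beta)}(\beta)$. Let $N_u$ be the kernel of the section map $\Gamma_u\to\Gamma$, and let $H(n)$ be the subgroup of $H$ fixing level $n$ pointwise. An {\em end} is an infinite path $x=(x_n)$ from the root, and $[u]$ is the set of ends through $u$.

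The group $\Gamma$ is transitive on ends. It is topologically finitely generated, being a quotient of the fundamental group of $\PP^1\setminus P$, and its composition factors have order at most $d!$. Hence it has only finitely many maximal open normal subgroups.

\begin{lem}\label{Pairs}
The $\Gamma$-orbit of any pair of distinct ends is open. In particular, $\Gamma$ is not abelian.
\end{lem}

\begin{proof}
Let $x\neq y$ be ends. Passing to a subtree, we may assume that $x_1\neq y_1$. Let $C_n$ be the smooth projective curve with function field $\Kbar(x_n,y_n)$, and let $\delta_n$ be the common degree of $x_n$ and $y_n$ on $C_n$. The orbit of $(x_n,y_n)$ has $d^n\delta_n$ elements, and $C_n$ has genus at most $(\delta_n-1)^2$.

Suppose that some $C_n$ has genus at least $2$. For $m>n$, the Riemann-Hurwitz formula for $C_m\to C_n$ gives $\delta_m^2\geq d^{m-n}\delta_m/\delta_n$. So the orbit at level $m$ has at least a constant times $d^{2m}$ elements. From one level to the next its size is multiplied by an integer at most $d^2$. This integer must eventually equal $d^2$, which means that the orbit of $(x,y)$ is open.

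Suppose instead that every $C_n$ has genus at most $1$. Embed $\Kbar$ in $\CC$, and fix eight disjoint discs centered on the Julia set. The function $x_n$ has total ramification at most $2\delta_n$, so at least $4\delta_n$ of its $8\delta_n$ sheets over these discs are univalent. At most $3\delta_n$ of them contain a point at which $y_n\in\{0,1,\infty\}$. Thus on one of the discs there are, for infinitely many $n$, holomorphic maps $\sigma_n$ omitting $0,1,\infty$ with $f^n\circ\sigma_n=f^n$ and $f^{n-1}\circ\sigma_n\neq f^{n-1}$. They are distinct, they form a normal family, and each pulls back the measure of maximal entropy to itself. By Levin's theorem (\cite{Levin}; see also \cite{DFG}, Corollary 2.4), an infinite family with these properties exists only for dynamically affine maps.
\end{proof}

Call a finite cover $Z\to\PP^1$ over $\Kbar$ {\em persistent} if, for all $n\geq0$, its normalized pullback $Z_n$ along $f^n$ is connected and unramified outside $P$. Call $f$ {\em reduced} if every persistent cover has degree $1$. The next lemma is close to Pakovich's theory of generalized Latt\`es maps \cite{Pakovich}.

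\begin{lem}\label{Reduced}
There exist $m\geq1$ and a persistent Galois cover $\pi:\PP^1\to\PP^1$ of degree at most $\max(60,4d)$ which is isomorphic to its own pullback along $f^m$, such that the resulting map $g$ with $\pi\circ g=f^m\circ\pi$ is PCF, reduced, and not dynamically affine.
\end{lem}

\begin{proof}
Let $Z$ be persistent. The degree of the Galois closure of $Z_n$ is non-increasing in $n$, so for large $n$ this Galois closure is persistent. In bounding degrees we may therefore take $Z$ to be Galois. There are finitely many covers of given degree unramified outside $P$, so after replacing $Z$ by some $Z_n$ we have $Z_m\cong Z$ for some $m\geq1$. Then $f^m$ lifts to an endomorphism $g$ of $Z$ of degree $d^m$. Since $f$ is not Latt\`es, $Z$ and all of the $Z_n$ have genus $0$.

Suppose that the degree exceeds $\max(60,4d)$. Then the Galois group is cyclic or dihedral, and the set $E_n\subset\PP^1$ over which $Z_n$ has ramification index greater than $2$ has exactly two preimages in $Z_n$, each of index greater than $2d$. Hence $f^{-1}(E_n)\subseteq E_{n+1}$. So $g$ has a totally invariant pair of points, and is a power map. This is impossible, because finite quotients of dynamically affine maps are dynamically affine \cite{Milnor}. For the same reason, $g$ is never dynamically affine.

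Now take $Z$ as above of maximal degree, with covering map $\pi$. The postcritical set of $g$ lies in $\pi^{-1}(P)$. If $W\to Z$ is persistent for $g$, then the pullbacks $W_n$ of $W\to\PP^1$ are connected and unramified outside $P$ whenever $m\mid n$. The same follows for all $n$, since disconnectedness, or a branch point outside $P$, would be inherited by all later pullbacks. By maximality $W=Z$.
\end{proof}

For the rest of this section assume that $f$ is reduced.

\begin{lem}\label{Sections}
Let $M\subseteq\Gamma$ have open normalizer, and let $x$ be an end not fixed by $M$. Then $M|_{x_n}=\Gamma$ for all large $n$. In particular, a nontrivial normal subgroup has section $\Gamma$ at all vertices of some level.
\end{lem}

\begin{proof}
First let $U$ be open and transitive on all levels. Its sections are again transitive on all levels, those at a given level are conjugate, and $[\Gamma:U|_u]=[\Gamma_u:U_uN_u]\leq[\Gamma:U]$. After replacing $U$ by a deep section, equality holds for all $u$, so that $U_u\supseteq N_u$. The pullbacks of the cover defined by $U$ are then the covers defined by the groups $U|_u$. This cover is therefore persistent, and $U=\Gamma$.

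Next let $M$ be normal and transitive on all levels. By the first case, for all deep vertices $u$ we have $U|_u=\Gamma$ for each of the finitely many maximal open normal subgroups $U\supseteq M$. Since $\Gamma_u/M_u\cong\Gamma/M$, the maximal open normal subgroups of $\Gamma_u$ containing $M_u$ are the groups $U_u$, and none of them contains $N_u$. Thus $M_uN_u=\Gamma_u$, that is, $M|_u=\Gamma$.

In general, let $U$ be the normalizer of $M$ and choose $y\in Mx$ with $y\neq x$. The orbit $Mx$ contains $U_xy$, so it is open by Lemma \ref{Pairs}. Hence some $M|_{x_n}$ is transitive on all levels, and so is its normalizer, which is open. By the first case a deeper section of $M$ is normal in $\Gamma$, and the second case applies.
\end{proof}

For $g\in\Gamma$, let $u*g$ be the tree automorphism acting as $g$ below $u$ and trivially elsewhere. Define
\[
R=\{g\in\Gamma\mid u*g\in\Gamma\text{ for all }u\},\qquad R_n=\prod_{u\text{ of level }n}u*R.
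\]
These groups are normal in $A$, and $R_{n+1}\subseteq R_n$. Write $R_n'$ for the derived subgroup of $R_n$. Recall that the {\em rank} of a profinite group is the supremum of the minimal numbers of generators of its subgroups. Part (c) below may be compared with the finiteness of $A/\Gamma$ for branch groups, due to Fari\~na-Asategui \cite{FA}.

\begin{prop}\label{Structure}
$\,$
\begin{itemize}
\item[{\bf(a)}] The groups $R_n'$ are nontrivial, and $\Gamma$ has infinite rank and is not virtually solvable.
\item[{\bf(b)}] If a normal subgroup $M$ of $\Gamma$ moves a vertex of level $n$, then $M\supseteq R_n'$ and $\Gamma/M$ is virtually nilpotent.
\item[{\bf(c)}] The group $A/\Gamma$ has finite rank.
\end{itemize}
\end{prop}

\begin{proof}$\,$

{\bf(a)} We first show that for ends $x\neq y$, some $N_{x_n}$ moves $y$. The set of pairs for which this fails is $\Gamma$-invariant. If nonempty, it contains some $[u]\times[w]$ by Lemma \ref{Pairs}, and then $N_{u'}\subseteq N_w$ for all $u'$ below $u$. Now $N_{u_1}\neq1$ for $u_1$ of level $1$. Otherwise the ramification indices $\nu(c)\leq\infty$ of $\Lambda$ over the points $t=c$ would satisfy $\nu(f(c))=\deg_c(f)\nu(c)$, and this characterizes dynamically affine maps (\cite{Milnor}, $\S$4). It follows that $N_w$ moves an end $z\in[u]$. By Lemma \ref{Sections}, $\Gamma_{z_n}=(N_w)_{z_n}N_{z_n}\subseteq N_w$ for large $n$. This is absurd, since an open subgroup fixes no end.

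Next, if $M_1$ and $M_2$ have open normalizers and both move $y$, then so does $M_1\cap M_2$. Indeed, their orbits through $y$ are infinite, so after passing to subgroups of finite index we may assume that they normalize each other. By Lemma \ref{Sections}, a deep section of $M_1\cap M_2$ along $y$ then contains $[\Gamma,\Gamma]$, which fixes no end.

Given $y\in[u]$, cover the complement of $[u]$ by finitely many sets $[w]$ such that $N_w$ moves $y$. The intersection of these $N_w$ moves $y$. So for $u$ of level $n$, the normal subgroup $R^{(n)}=\{g\in\Gamma\mid u*g\in\Gamma\}$ is nontrivial. It does not depend on $u$, it decreases with $n$, and $R=\bigcap R^{(n)}$.

Choose $j$ so that $R^{(1)}$ has section $\Gamma$ at level $j-1$. Let $u_0,\dots,u_n=u$ be a path from the root with $n>j$, and put $E_i=[u_{i-1}]\setminus[u_i]$. For $0\leq r<j$, let $M_r$ be the subgroup of $\Gamma_u$ acting trivially on all $E_i$ with $i\leq n-j$ and $i\equiv r\pmod j$. Then $M_r|_u=\Gamma$. To see this, prescribe the section at $u$ and work toward the root: by the choice of $j$, any section at $u_{i-1+j}$ is induced by a section at $u_{i-1}$ which fixes the path and is trivial on $E_i$. The subgroup $M_*$ of $\Gamma_u$ acting trivially on the remaining $E_i$ has section $R^{(j)}$ at $u$. All of these groups are normal in $\Gamma_u$, so $[M_*,M_0,\dots,M_{j-1}]$ acts trivially outside $[u]$. As $n$ is arbitrary, $R$ contains $[R^{(j)},\Gamma,\dots,\Gamma]$, with $j$ copies of $\Gamma$.

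By Lemma \ref{Sections}, the commutator of two nontrivial normal subgroups is nontrivial. Thus $R\neq1$ and $R_n'\neq1$, and no open normal subgroup is solvable. The direct products $R_n$ have unbounded rank.

{\bf(b)} If $g\in M$ moves $u$ and $a,b\in u*R$, then $M$ contains $[aga^{-1}g^{-1},b]=[a,b]$; this is the standard argument from \cite{Grig}. So $M\supseteq R_n'$. Choose a level $m$ at which $M$ has section $\Gamma$. The groups $N_u(m)$, for $u$ of level $m$, are normal in $\Gamma(m)$ and have trivial intersection, and each $N_u(m)M$ is open. Every commutator of length $d^m$ in the open group $\bigcap_uN_u(m)M$ therefore lies in $M$.

{\bf(c)} By (b), $\Gamma/R_1$ has an open characteristic subgroup which is a finite product of pro-$q$ groups of finite rank. So $\Gamma/R_1$ has finite rank. So does its automorphism group, by \cite{DDMS}, Theorem 5.7, applied one prime at a time. Let $Z$ be the kernel of $A(1)\to\Aut(\Gamma/R_1)$. It suffices to bound the rank of the image of $Z$ in $A/\Gamma$.

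For $a\in Z$, $g\in\Gamma$ and $u$ of level $1$, we have $a|_{g(u)}\,g|_u\equiv g|_u\,a|_u\pmod R$. Taking $g\in\Gamma_u$ shows that $a|_u$ centralizes $\Gamma/R$. Taking general $g$ then shows that the class $s(a)\in A/R$ of $a|_u$ is independent of $u$. Since $a$ and $s(a)$ both centralize $\Gamma/R$, the map $a\mapsto s(a)a^{-1}$ is a homomorphism $Z\to\Gamma/R$. Let $a$ be in its kernel. If $a$ agrees with an element of $R$ on level $n$, then so does each $a|_u$, and so $a$ agrees with an element of $R_1\subseteq R$ on level $n+1$. Hence $a\in R$. The image of $Z$ in $A/\Gamma$ is thus a subquotient of $\Gamma/R$.
\end{proof}

\begin{prop}\label{Frattini}
There exists $k\geq1$ such that the only subgroup $H\subseteq\Gamma$ with $H|_u\,\Gamma(k)=\Gamma$ for all vertices $u$, including the root, is $\Gamma$ itself.
\end{prop}

\begin{proof}
Choose $m$ so that $R$ fixes no vertex of level $m-1$. The group $\Gamma/R_m'$ is finitely generated and virtually nilpotent, and involves finitely many primes, so its Frattini subgroup is open. Choose $k$ so that every maximal open subgroup containing $R_m'$ contains $\Gamma(k)$.

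Let $n>k$. By induction on $n$, it suffices to rule out a maximal subgroup $H$ of $\Gamma/\Gamma(n)$ which maps onto $\Gamma/\Gamma(n-1)$ and whose sections at level $1$ all equal $\Gamma/\Gamma(n-1)$. Let $\Omega$ be the coset space of $H$, and let $Q$ be the primitive group induced on $\Omega$. By the choice of $k$, it is enough to show that $R_m$ has abelian image in $Q$. Let $Q_w$ denote the image of $w*R$.

Fix $u$ of level $1$, and let $N$ be the subgroup of $\Gamma/\Gamma(n)$ fixing the truncated subtree at $u$ pointwise. It commutes with $Q_u$. The hypotheses give $NH_u=\Gamma_u/\Gamma(n)$ and $NH=\Gamma/\Gamma(n)$, so $N$ is transitive on $\Omega$. The centralizer of a transitive group is semiregular, and we deduce the following.

\smallskip
$(\dagger)$ {\em If a normal subgroup $V$ of $Q_u$ acts regularly on a quotient of $\Omega$ on which $N$ and $Q_u$ act, then $Q_u$ acts on $V$ by inner automorphisms.}
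\smallskip

We may assume that the image of $R_m$ contains a minimal normal subgroup $S$ of $Q$. Suppose that $S$ is abelian, hence regular and self-centralizing. As $Q_u$ is subnormal, Clifford's theorem gives $S=V\times C_S(Q_u)$ with $V=[S,Q_u]\subseteq Q_u$. Applying $(\dagger)$ to the set of $C_S(Q_u)$-orbits gives $V=1$. So every $Q_u$ lies in $S$, as desired.

Suppose that $S$ is not abelian. The groups $Q_w$ of level $m$ commute with each other, and their product contains $S=[S,S]$. So each simple factor of $S$ lies in exactly one of them. Let $S_u$ be the product of the factors belonging to vertices below $u$. Then $Q_u$ moves every factor of $S_u$ and centralizes the other factors. The projection of $H\cap S$ to $S_u$ is normalized by $H_u$ and $N$, hence by $\Gamma_u$. It is therefore trivial for all $u$ or surjective for all $u$.

In the first case $S$ is regular, and $(\dagger)$, applied to $V=S_u$ and the orbits of the other factors, shows that $Q_u$ moves no factor. This is a contradiction. In the second case $H\cap S$ is a subdirect product of non-abelian simple groups. It is therefore a product of diagonals along a partition of the factors, and this partition is invariant under $Q=HS$. No part contains two factors of $S_u$. If a part contained a factor of $S_u$ and a factor outside $S_u$, applying $Q_u$ would put two factors of $S_u$ in it. So all parts are singletons and $S\subseteq H$, again a contradiction.
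\end{proof}

\section{The dynamics of rational maps at a wild place}\label{LocalSect}

For a place $v$ of $K$, let $\mu_v$ be the canonical measure of $f$ on the Berkovich projective line. It has continuous potentials, is ergodic, satisfies $f^*\mu_v=d\mu_v$, and is supported on the Julia set (\cite{BR}, \cite{FRL10}). The Lyapunov exponent $\lambda_v=\int\log|f'|_v\,d\mu_v$ is a conjugacy invariant. Write $\hhat$ for the canonical height of $f$.

\begin{lem}
There is a non-Archimedean place $v$ with $\lambda_v<0$.
\end{lem}

\begin{proof}
We may enlarge $K$ and assume that $\infty$ is fixed and that $f'=c\prod(x-a)^{m_a}$ with all $a\in K$. Each $a$ is a critical point or a pole of $f$, and so is preperiodic. With the usual weights, the sum over $v$ of $\int\log|x-a|_v\,d\mu_v$ equals $\hhat(a)-\hhat(\infty)=0$. So the weighted sum of the $\lambda_v$ vanishes. At Archimedean places $\lambda_v\geq\frac12\log d$, by Ruelle's inequality.
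\end{proof}

Fix such a place, of residue characteristic $p$, and a corresponding embedding $\Kbar\subset\CC_p$ with $|p|=1/p$. Write $\mu=\mu_v$ and $\lambda=\lambda_v$. The map $f$ has a non-repelling fixed point (\cite{Silverman}, Corollary 5.19). After enlarging $K$ and conjugating, we may therefore assume that $f$ maps $\{|x|>r\}$ into itself for all $r\geq|p|$. The closed unit disc $\DD$ then satisfies $f^{-1}(\DD)\subseteq\DD$, and $\supp(\mu)\subseteq\{|x|\leq|p|\}$.

Write $f=f_1/f_2$ with coprime polynomials having integral coefficients. Then $|f_2|$ is bounded below on $f^{-1}(\DD)$. By truncating $\log|f'|$, fix a continuous real function $\psi$ on the Berkovich line with
\[
\psi\geq\log|f'|\text{ on }f^{-1}(\DD),\qquad\textstyle\int\psi\,d\mu<\frac23\lambda.
\]

We recall some standard facts from \cite{Fontaine}. For a complete algebraically closed extension $C$ of $\CC_p$, let $\Abf(C)$ be the quotient of $W(\mathcal O_C^\flat)$ by the square of the kernel of Fontaine's surjection onto $\mathcal O_C$. Put $\Bbf(C)=\Abf(C)[1/p]$. These rings are functorial in $C$. The kernel of $\Abf(C)\to\mathcal O_C$ is a free $\mathcal O_C$-module on one generator $\xi$, which we choose in $\Abf(\CC_p)$. For $x\in\mathcal O_C$, we write $\hat x$ for any lift of $x$ to $\Abf(C)$.

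By Hensel's lemma, $\Qpbar$ embeds canonically in $\Bbf(\CC_p)$. For integral $x\in\Qpbar$ write $x=\hat x+c\xi$, and set
\[
\partial x=c\bmod\mathcal O_{\CC_p},\qquad\ell(x)=\log^+|c|.
\]
The map $\partial$ is a derivation. By convention $\ell(x)=0$ for $x\notin\DD$.

For a finite extension $E/\QQ_p$, let $\dd(E)$ be $-\log$ of the absolute value of its different over $\QQ_p$. Let $\varpi$ be a uniformizer of $E$, with Eisenstein polynomial $\Phi$ over the maximal unramified subfield. For a Teichm\"uller lift $\hat\varpi$, the element $\Phi(\hat\varpi)$ is a unit times $\xi$, and $\varpi=\hat\varpi-\Phi(\hat\varpi)/\Phi'(\hat\varpi)$. Hence
\begin{equation}\label{elld}
\ell(\varpi)=\dd(E),\qquad\ell(x)\leq\dd(E)\text{ for all }x\in E.
\end{equation}
Differentiating a relation $\Phi(x,y)=0$, where $\Phi\in\mathcal O_E[X,Y]$ and $x,y\in\Qpbar$ are integral, gives the chain rule
\begin{equation}\label{chain}
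\ell(x)+\log|\Phi_X|>\dd(E)\quad\Longrightarrow\quad\ell(y)+\log|\Phi_Y|=\ell(x)+\log|\Phi_X|.
\end{equation}

The next lemma says that along a backward orbit, once $\ell$ is large, it grows faster on average than the different until it has caught up.

\begin{lem}\label{Drift}
The measure $\mu$ gives no mass to classical points. There exist a finite extension $F/K_v$, a constant $C_1\geq1$, and a continuous function $\chi$ with $\int\chi\,d\mu<-\frac23\lambda$, such that the following hold for all $x\in\Qpbar$ with $f(x)\in\DD$.
\begin{itemize}
\item[{\bf(a)}] If $\ell(f(x))\geq C_1$, then $\ell(x)\geq\ell(f(x))-\psi(x)$.
\item[{\bf(b)}] For every finite extension $E$ of $F(f(x))$,
\[
\dd(E(x))\leq\max\{\ell(x)+C_1,\ \dd(E)+\chi(x)\}.
\]
\end{itemize}
\end{lem}

\begin{proof}
There is $\rho>0$ such that $|f(y)-f(x)|\leq e^{\psi(x)}|y-x|$ for classical $x\in f^{-1}(\DD)$ and $|y-x|<\rho$. So a classical point of $\supp(\mu)$ at which the Birkhoff sums of $\psi$ tend to $-\infty$ would lie in the Fatou set, which is impossible. The first claim follows from the ergodic theorem. For any choice of $F$, part (a) follows from (\ref{chain}) applied to $f_1(Y)-Xf_2(Y)$. It remains to prove (b).

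\medskip
{\bf Step 1:} Let $E'=E(z)$, where $z$ is integral with minimal polynomial $\Phi$ over $E$, and put $\delta=-\log|\Phi'(z)|$. We claim that
\begin{equation}\label{dichotomy}
\dd(E')\leq\max\{\ell(z)+\delta,\ \dd(E)+\delta/2\}.
\end{equation}
A generator $w$ of the conductor of $\mathcal O_E[z]$ in $\mathcal O_{E'}$ satisfies $-\log|w|=\delta-\dd(E')+\dd(E)$. If $\varpi$ is a uniformizer of $E'$, then $w$ and $w\varpi$ lie in $\mathcal O_E[z]$, and $w\,\partial\varpi=\partial(w\varpi)-\varpi\,\partial w$. By (\ref{elld}),
\[
2\dd(E')-\dd(E)-\delta\leq\max\{\ell(z),\dd(E)\},
\]
which implies (\ref{dichotomy}).

\medskip
{\bf Step 2:} For non-classical $\zeta\in\supp(\mu)$, let $r(\zeta)=\inf_{a\in\CC_p}|x-a|_\zeta>0$ and
\[
\delta(\zeta)=\log r(f(\zeta))-\log r(\zeta)-\log|f'|_\zeta.
\]
Cauchy's estimate gives $\delta(\zeta)\geq0$. So the coboundary $\log r\circ f-\log r$ is bounded below by an integrable function. Its Birkhoff averages tend to $0$ in measure, so its integral is $0$. Thus $\int\delta\,d\mu=-\lambda$.

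Fix $\zeta$ and $\epsilon>0$, and choose $b\in\CC_p$ with $|f-b|_\zeta<e^\epsilon r(f(\zeta))$. Choose integral $a,u\in\Qpbar$ such that the disc $|x-a|<|u|$ contains $\zeta$, $|u|<e^\epsilon r(\zeta)$, and $|f-b|<e^\epsilon r(f(\zeta))$ at the boundary point $\zeta'$ of this disc. Let $V$ be the open neighborhood of $\zeta$ in the disc defined by
\[
|f-b|<e^\epsilon r(f(\zeta)),\qquad|f'|>e^{-\epsilon}|f'|_\zeta,\qquad|x-c|>e^{-\epsilon}r(\zeta)
\]
for all finite poles $c$ of $f$. For classical $x\in V$, factoring $f-f(x)$ and evaluating at $\zeta'$ gives
\begin{align*}
\sum_{\substack{f(x')=f(x)\\x'\neq x}}\log^+\frac{|u|}{|x-x'|}&=\log\frac{|f-f(x)|_{\zeta'}}{|uf'(x)|}+\sum_c\log^+\frac{|u|}{|x-c|}\\
&\leq\delta(\zeta)+2(d+1)\epsilon=:\delta_V.
\end{align*}
If $a,u,f(x)\in E$, the left side bounds the quantity $\delta$ of Step 1 for $z=(x-a)/u$. Moreover $\ell(z)-\ell(x)$ is bounded above in terms of $a$ and $u$. So there is a constant $C_V$ with
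\[
\dd(E(x))\leq\max\{\ell(x)+C_V,\ \dd(E)+\delta_V/2\}\qquad(x\in V).
\]

\medskip
{\bf Step 3:} For every $x$ we have the crude bound $\dd(E(x))\leq\dd(E)+\log(pd)$. To a finite family of sets $V$, attach the function whose value at $x$ is the minimum of $\log(pd)$ and of the numbers $\delta_V/2$ with $x\in V$. These upper semicontinuous functions form a decreasing net, whose infimum is at most $\delta/2$ almost everywhere. Since $\mu$ is a Radon measure, one of them has integral less than $-\frac23\lambda$. Let $\chi$ be a continuous majorant with the same property, let $F$ contain the finitely many $a$ and $u$ involved, and take $C_1$ large.
\end{proof}

Lemma \ref{Drift} does not prevent $\ell$ from staying bounded along a backward orbit. We now show that this rarely happens along two backward orbits of the same point. Let $Y_k$ be the normalization of the curve $f^k(x)=f^k(x')$, and let $\pi_k=f^k(x):Y_k\to\PP^1$, a map of degree $d^{2k}$.

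\begin{lem}\label{Periods}
Fix $T\geq0$. Let $W_k$ be the closure, in the Berkovich analytification of $Y_k$, of the set of $\Qpbar$-points with $f^k(x)\in\DD$ and $\ell(x),\ell(x')\leq T$. Then $d^{-2k}(\pi_k^*\mu)(W_k)\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
{\bf Step 1:} For a point $(x,x')$ of $Y_k$ over any field $C$ as above, with $f^k(x)\in\DD$, put
\[
D_k=\max\{|(f^k)'(x)|,|(f^k)'(x')|\},\qquad\Delta_k=\max\Big\{D_k,\Big|\frac{f^k(\hat x)-f^k(\hat x')}{\xi}\Big|\Big\}.
\]
These numbers do not depend on the lifts. By functoriality they depend only on the induced Berkovich point. We claim that $\Delta_k\leq e^TD_k$ on $W_k$.

At the algebraic points defining $W_k$, this follows by expanding the identity $f^k(x)=f^k(x')$ in $\Bbf(\CC_p)$. Any point of $W_k$ is the limit of a family of such points along an ultrafilter. It is induced by the corresponding point over the ultrapower $C$ of $\CC_p$, that is, the field of bounded families modulo those tending to $0$. Tilting and Witt vectors commute with products, so the map $\prod\mathcal O_{\CC_p}\to\mathcal O_C$ lifts to an $\Abf(\CC_p)$-algebra map $\prod\Abf(\CC_p)\to\Abf(C)$. The denominator of $f^k$ is bounded below on $f^{-k}(\DD)$, so $D_k$ and $\Delta_k$ pass to the limit. This proves the claim.

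\medskip
{\bf Step 2:} Let $\zeta\in\supp(\mu)$ be non-classical, and choose a complete algebraically closed field $C_0\supseteq\CC_p$ and a point $a\in C_0$ inducing $\zeta$. Let $\mathcal H$ be the completion of $C_0(X)$ for the Gauss norm, and let $C$ be its completed algebraic closure. If $|p^j|<r(\zeta)$, then $b=a+p^jX$ also induces $\zeta$. We claim that no lift of $b$ to $\Bbf(C)$ is fixed by $\Gal(\overline{\mathcal H}/\mathcal H)$. This is a form of the non-splitting of the Faltings extension (compare \cite{Hyodo}).

A fixed lift of $b$ would give a fixed lift $[X^\flat]+c\xi$ of $X$, where $X^\flat$ is a system of $p$-power roots of $X$. Let $\omega$ be the associated Kummer character, which maps onto $\ZZ_p$. For a compatible system $\varepsilon$ of primitive $p$-power roots of unity we have $[\varepsilon]=1+e_0\xi$ with $e_0\in\CC_p^\times$. Hence $\tau[X^\flat]=[X^\flat]+\omega(\tau)e_0X\xi$, and $c'=-c/(e_0X)$ satisfies $\tau c'-c'=\omega(\tau)$ for all $\tau$. By the Ax-Sen-Tate theorem \cite{Ax}, $c'$ lies in the completion of $\mathcal H(X^{1/p^\infty})$. This field has the orthonormal $\mathcal H$-basis $X^i$, for $i\in\ZZ[1/p]\cap[0,1)$. Taking the coefficient of $X^0$ gives $\omega=0$, a contradiction.

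\medskip
{\bf Step 3:} Choose a backward orbit $(x_k)$ of $b$ uniformly at random. When $\zeta$ has law $\mu$, the induced sequence of Berkovich points is stationary and ergodic. So for almost every $\zeta$, we have $(f^k)'(x_k)\to0$ almost surely. Now $f(\hat x_{k+1})-\hat x_k=e_k'\xi$ with $|e_k'|$ uniformly bounded, and so
\[
f^{k+1}(\hat x_{k+1})-f^k(\hat x_k)=(f^k)'(x_k)e_k'\xi.
\]
Therefore $\Pi=\lim f^k(\hat x_k)$ exists almost surely. It is a lift of $b$ to $\Bbf(C)$, independent of the choice of the $\hat x_k$, and its law is Galois-invariant. This law has no atoms, since otherwise the average of the atoms of maximal mass would contradict Step 2.

For two independent backward orbits it follows that, almost surely, $D_k\to0$ while $\Delta_k\to|(\Pi-\Pi')/\xi|>0$. By Step 1, the proportion of the $d^{2k}$ points of $\pi_k^{-1}(b)$ which induce points of $W_k$ tends to $0$. The integral of this proportion with respect to $\mu$ is $d^{-2k}(\pi_k^*\mu)(W_k)$, and dominated convergence finishes the proof.
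\end{proof}

\section{A result on ramification along backward orbits}\label{RamSect}

Let $\sigma\in\Gal(\Kbar/K)$ be a random element with respect to Haar measure. We use three known results.
\begin{itemize}
\item[{\bf(A)}] (Yuan \cite{Yuan}, Theorem 3.1.) Let $Z$ be a smooth projective curve, irreducible over $K$, and let $\pi:Z\to\PP^1$ be finite. If $y\in Z(\Kbar)$ varies so that $\hhat(\pi(y))\to0$ and $[K(y):K]\to\infty$, then the law of $\sigma y$ tends weakly to $\pi^*\mu/\deg\pi$.
\item[{\bf(B)}] (Favre-Rivera-Letelier \cite{FRL06}.) Call a continuous function $u$ a {\em model function} if it is piecewise affine on a finite tree of non-classical points and locally constant off that tree. There are $C,c>0$ such that for all such $u$ and all $\beta\in\PP^1(\Kbar)$,
\[
\Big|\mathbb E\,u(\sigma\beta)-\int u\,d\mu\Big|\leq C\big(\mathrm{Lip}(u)+\langle u,u\rangle^{1/2}\big)\Big(\hhat(\beta)+\frac1{[K(\beta):K]}\Big)^c.
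\]
Here $\mathrm{Lip}$ refers to the chordal metric, and $\langle u,u\rangle$ is the Dirichlet energy.
\item[{\bf(C)}] (Baker \cite{Baker}.) There are $C,c>0$ such that an extension of $K$ of degree $D$ contains at most $CD\log(2D)$ points with $\hhat\leq c/D$.
\end{itemize}

A {\em small ray} is a sequence $(\beta_n)_{n\geq0}$ in $\PP^1(\Kbar)$ with $f(\beta_{n+1})=\beta_n$, where $\beta_0$ is non-periodic, lies outside $P$, and satisfies $\hhat(\beta_0)\leq1$. The degree of $\beta_0$ is arbitrary. We write $x_n=\sigma\beta_n$. The points $\beta_0,\dots,\beta_n$ are distinct and are rational over $K(\beta_n)$, so {\bf(C)} gives
\begin{equation}\label{small}
\hhat(\beta_n)\leq d^{-n},\qquad[K(\beta_n):K]\geq c\sqrt n.
\end{equation}
Here and below, constants never depend on the ray, on the level, or on the field $L$.

\begin{lem}\label{Maximal}
Let $\varphi$ be continuous with $\int\varphi\,d\mu=-2c_\varphi<0$, and let $\epsilon>0$. There exists $s$ such that, for every small ray and every $n\geq0$, with probability at least $1-\epsilon$ we have
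\[
\sum_{a<i\leq b}\varphi(x_i)\leq s-c_\varphi(b-a)\qquad\text{for all }0\leq a\leq b\text{ with }n\in\{a,b\}.
\]
\end{lem}

\begin{proof}
Write $S_ku=\sum_{i<k}u\circ f^i$. Model functions are uniformly dense in the continuous functions. It is therefore enough to show, for a model function $u$ of mean zero and for $\eta>0$, that
\begin{equation}\label{LD}
\Pr\big(|S_Ju(x_m)|>\eta J\big)\leq C(\log J)^{-2}\qquad(2\leq J\leq m).
\end{equation}
Indeed, the right side is summable as $J$ runs through a geometric progression of ratio close to $1$. Intermediate lengths are then controlled because $\varphi$ is bounded, and bounded lengths are absorbed in $s$.

We can write $u=\mathrm{const}+\sum a_i\log\|\cdot,y_i\|$ with $\sum a_i=0$, where $\|\cdot,\cdot\|$ is the spherical kernel. Comparing Laplacians, $f^k_*u$ differs by a constant from $\sum a_i\log\|\cdot,f^k(y_i)\|$. Since $\mu$ has bounded potentials and $f_*^ku$ has mean zero, $f^k_*u$ is bounded in $L^1(\mu)$. The functions $d^{-k}f^k_*u$ are also uniformly bounded, so $g=\sum_{k\geq1}d^{-k}f^k_*u$ converges in $L^4(\mu)$. The function $u+g-g\circ f$ is killed by $f_*$, so its compositions with the iterates of $f$ are reverse martingale differences. Burkholder's inequality gives $\|S_ku\|_4\leq C\sqrt k$. (This is Gordin's method.)

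The model function $u_k=\max\{0,|S_ku|/k-\eta/2\}$ therefore has integral at most $Ck^{-2}$. Its Lipschitz constant and its energy are at most $C^k$. Take $k=\lfloor c\log J\rfloor$ with $c$ small and $J$ large. By {\bf(B)} and (\ref{small}), $\mathbb E\,u_k(x_i)\leq Ck^{-2}$ for all $i\geq\sqrt J$. Finally,
\[
\frac{|S_Ju(x_m)|}J\leq\frac\eta2+\frac1J\sum_{\substack{m-J<i\leq m\\ i\geq\sqrt J}}u_k(x_i)+O(J^{-1/2}),
\]
and (\ref{LD}) follows from Markov's inequality.
\end{proof}

Apply Lemma \ref{Maximal} to $\psi$, and use Lemma \ref{Drift}(a) inductively. For each $\epsilon$ we obtain $s=s(\epsilon)$ such that, for every small ray, every $m$ and every $T\geq C_1$, outside an event of probability $\epsilon$,
\begin{equation}\label{persist}
\ell(x_m)>T+s\quad\Longrightarrow\quad\ell(x_n)>T+c_\psi(n-m)\text{ for all }n\geq m.
\end{equation}

\begin{lem}\label{Escape}
Let $\epsilon>0$ and $T\geq C_1$.
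\begin{itemize}
\item[{\bf(a)}] There exist $k$ and $n_1$ such that, if two small rays satisfy $\beta_n=\beta_n'$ and $\beta_{n+1}\neq\beta'_{n+1}$ with $n\geq n_1$, then $\max\{\ell(x_{n+k}),\ell(x'_{n+k})\}>T$ with probability at least $1-\epsilon$.
\item[{\bf(b)}] There exist $k$ and $D_0$ such that, if a small ray satisfies $[K(\beta_m):K(\beta_0)]\geq D_0$, then $\ell(x_{m+k})>T$ with probability at least $1-\epsilon$.
\end{itemize}
\end{lem}

\begin{proof}$\,$

{\bf(a)} By Lemma \ref{Pairs} and compactness, $\Gamma$ has finitely many orbits on pairs of ends which separate at level $1$, all of them open. So there is $c>0$, independent of $k$, such that every component of $Y_k$ on which $f^{k-1}(x)\neq f^{k-1}(x')$ has degree at least $cd^{2k}$ over $\PP^1$. By Lemma \ref{Periods}, we can fix $k$ so that $W_k$ has measure less than $\epsilon/2$ for the normalized pullback of $\mu$ to each such component.

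The point $(\beta_{n+k},\beta'_{n+k})$ lies on one of these components, above $\beta_n$. By {\bf(A)} and (\ref{small}), for all large $n$ its random conjugate lies in the closed set $W_k$ with probability less than $\epsilon/2$. Likewise $\Pr(x_n\notin\DD)<\epsilon/2$.

{\bf(b)} Fix an integer $q\geq\max\{2,2/\epsilon\}$ and put $\epsilon'=\epsilon/(3q)$. Take $k$ and $n_1$ from (a), applied with $\epsilon'$ and $T+s(\epsilon')$, and let $D_0=qd^{n_1}$. The ray has $q$ conjugates over $K(\beta_{n_1})$ which are distinct at level $m$. Let $E_i$ be the event that $\ell\leq T$ at level $m+k$ of the $i$-th conjugate. These events all have the same probability. By (a) and (\ref{persist}), $\Pr(E_i\cap E_j)\leq3\epsilon'$ for $i\neq j$. Thus $1\geq q\Pr(E_1)-\frac32q^2\epsilon'$, which gives $\Pr(E_1)\leq\epsilon$.
\end{proof}

For a number field $L\supseteq K$, the average of $\dd(\QQ_p\cdot\iota(L))$ over all embeddings $\iota:L\to\Qpbar$ equals $\log\rd_p(L)$. Together with (\ref{rd}), this shows that for every finite extension $L'/L$,
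\begin{equation}\label{mean}
\mathbb E\,\dd(F\cdot\sigma L')\leq C\log\big(2\,[L':L]\,\rd_p(L)\big).
\end{equation}
Now put $\varphi=\chi+\psi$, which has negative integral, and define
\[
\Theta_J=C_1+\max_{0\leq j\leq J}S_j\varphi,\qquad\Theta=\sup_J\Theta_J.
\]
Each $\Theta_J$ is continuous, and $\Theta$ is finite $\mu$-almost everywhere by the ergodic theorem.

\begin{prop}\label{Tight}
Given $\epsilon>0$ and $T\geq C_1$, there exist $J$ and $\kappa$ with the following property. Let $(\beta_n)$ be a small ray, let $L\supseteq K(\beta_0)$ be a number field, and suppose that $[L(\beta_n):L]\geq(2\,\rd_p(L))^\kappa$. Then with probability at least $1-4\epsilon$,
\[
\ell(x_n)>T\qquad\text{and}\qquad\dd(F\cdot\sigma L(\beta_n))-\ell(x_n)\leq\Theta_J(x_n).
\]
\end{prop}

\begin{proof}
Put $\theta_i=\dd(F\cdot\sigma L(\beta_i))-\ell(x_i)$. Take $k$ and $D_0$ from Lemma \ref{Escape}(b), applied with $\epsilon$ and $T+s(\epsilon)$. Let $m_0$ be least with $[L(\beta_{m_0}):L]\geq D_0$, and put $m=m_0+k$. Then $[L(\beta_m):L]\leq D_0d^{k+1}$, so
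\begin{equation}\label{long}
d^{n-m}\geq(2\,\rd_p(L))^\kappa/(D_0d^{k+1}).
\end{equation}

By Lemma \ref{Escape}(b) and (\ref{persist}), outside an event of probability $2\epsilon$ we have $\ell(x_i)>T$ for all $i\geq m$. Lemma \ref{Drift} then gives $\theta_i\leq\max\{C_1,\theta_{i-1}+\varphi(x_i)\}$ for $i>m$, and hence
\[
\theta_n\leq\max\Big\{C_1+\max_{0\leq j<n-m}S_j\varphi(x_n),\ \theta_m+S_{n-m}\varphi(x_n)\Big\}.
\]
By (\ref{mean}), outside an event of probability $\epsilon$ we have $\theta_m\leq C\epsilon^{-1}\log(2\,\rd_p(L))$. By Lemma \ref{Maximal}, outside another such event we have $S_j\varphi(x_n)\leq s'-c_\varphi j$ for all $j\leq n$, where $s'$ depends only on $\epsilon$. Take $J\geq s'/c_\varphi$. Then the first term in the maximum is at most $\Theta_J(x_n)$, and by (\ref{long}) the second is negative once $\kappa$ is large.
\end{proof}

\section{The proofs of Theorems \ref{MainThm} and \ref{UniformThm}}\label{ProofSect}

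The following proposition turns the local estimate into a statement about global Galois groups.

\begin{prop}\label{Hilbert}
There exists $k_0$ such that for each $k\geq k_0$ there is $\kappa$ with the following property. If $(\beta_n)$ is a small ray, $L\supseteq K(\beta_0)$ is a number field, and $[L(\beta_n):L]\geq(2\,\rd_p(L))^\kappa$, then the image of $G_{L(\beta_n)}(\beta_n)$ in $A/A(k)$ contains a normal subgroup of $\Gamma/\Gamma(k)$ which moves a vertex of level $k_0$.
\end{prop}

\begin{proof}
As $j\to\infty$, the functions $\log|(f^j)'|$ tend to $-\infty$ in measure, while the distribution of $\Theta\circ f^j$ does not change. So we may fix $k_0$ such that
\begin{equation}\label{k0}
\log|(f^{k_0})'|<-2\log p-\Theta\circ f^{k_0}\quad\text{on a set of positive $\mu$-measure.}
\end{equation}
Let $H$ be one of the finitely many subgroups of $A/A(k)$ which contain no normal subgroup of the required kind. Let $K(Z)$ be its fixed field in the splitting field of $f^k(x)=t$ over $K(t)$, and let $\pi:Z\to\PP^1$ be the corresponding cover. By the assumption on $H$, the field $\mathcal Z$ generated by $\Kbar$ and the conjugates of $K(Z)$ contains all roots of $f^{k_0}(x)=t$. Write $g'=dg/dt$ for $g\in\mathcal Z$.

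\medskip
{\bf Step 1:} There exists $g\in K(Z)$ such that the set
\begin{equation}\label{badset}
\{|g|<1,\ \log|g'|>\Theta\circ\pi\}
\end{equation}
has positive measure for $\pi^*\mu$.

Suppose not. As $K(Z)$ is countable, the following holds for almost every $\zeta$: for every absolute value on $K(Z)$ agreeing with $\zeta$ on $K(t)$, the inequality $|g|<1$ implies $|g'|\leq e^{\Theta(\zeta)}$. Scaling by powers of $p$ gives $|g'|\leq pe^{\Theta(\zeta)}|g|$ for all $g\in K(Z)$. So the Taylor series $\sum g^{(j)}X^j/j!$ converges for $|X|<\rho:=p^{-2}e^{-\Theta(\zeta)}$.

Give $\mathcal Z$ any absolute value extending $\zeta$. Taylor expansion is a ring homomorphism, and $\mathcal Z$ is generated as a ring by constants and the conjugates of $K(Z)$. So the same convergence holds for all $g\in\mathcal Z$. Applying this to $1/g$ as well, we see that the series of a nonzero $g$ has no zeros in the disc, whence $|g'|\leq|g|/\rho$. For a root $x$ of $f^{k_0}(x)=t$ we have $|x|\leq1$ and $x'=1/(f^{k_0})'(x)$. Thus $|(f^{k_0})'|\geq\rho$ at every preimage under $f^{k_0}$ of almost every $\zeta$, contradicting (\ref{k0}).

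\medskip
{\bf Step 2:} Fix such a $g$, and an irreducible relation $\Phi(t,g)=0$ with coefficients in $\mathcal O_K$. Choose $\eta,\epsilon>0$ so that the part of (\ref{badset}) where $|\Phi_Y(t,g)|>\eta$ has measure greater than $4\epsilon$ for $\pi^*\mu/\deg\pi$. Apply Proposition \ref{Tight} with this $\epsilon$ and with $T=\max\{C_1,\dd(F)-\log\eta\}$, obtaining $J$ and $\kappa$. Since $\Theta_J\leq\Theta$, the open set
\[
O=\{|t|<1,\ |g|<1,\ |\Phi_Y|>\eta,\ \log|g'|>\Theta_J\circ\pi\}
\]
also has measure greater than $4\epsilon$.

Suppose that the image of $G_{L(\beta_n)}(\beta_n)$ equals $H$. Then $\beta_n=\pi(y)$ for some $y\in Z(L(\beta_n))$. Increasing $\kappa$ forces $n$ to be large, so $\Pr(\sigma y\in O)>4\epsilon$ by {\bf(A)} and (\ref{small}). Hence there is $\sigma$ with $\sigma y\in O$ for which the conclusion of Proposition \ref{Tight} holds. Since $\Phi_X=-g'\Phi_Y$, formulas (\ref{elld}) and (\ref{chain}) give
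\[
\dd(F\cdot\sigma L(\beta_n))\geq\ell(g(\sigma y))=\ell(x_n)+\log|g'(\sigma y)|>\ell(x_n)+\Theta_J(x_n),
\]
a contradiction. Taking the largest of the resulting values of $\kappa$ excludes every such $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UniformThm}]
{\bf Step 1:} We make some reductions. Since $B\geq2$, bounded factors can be absorbed into $\kappa$. By (\ref{rd}), we may therefore enlarge $K$ and $L$ by a fixed finite extension, and conjugate $f$.

We may assume that $L$ is a number field. Indeed, $G_{L(\beta)}(\beta)$ is the intersection of the groups $G_{L'(\beta)}(\beta)$ over the number fields $K(\alpha)\subseteq L'\subseteq L$, and $[L(\beta):L]$ is the minimum of the degrees $[L'(\beta):L']$.

Let $n_0=|P|+\lceil\log_d\max\{1,\hhat(\alpha)\}\rceil$, so that $d^{n_0}\leq C(2+h(\alpha))$. Every $\alpha'\in f^{-n_0}(\alpha)$ is non-periodic, lies outside $P$, and has $\hhat(\alpha')\leq1$. Moreover $\rd_p(L(\alpha'))\leq CB$. It is therefore enough to treat each pair $(L(\alpha'),\alpha')$ in place of $(L,\alpha)$.

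Finally, we may assume that $f$ is reduced. Take $\pi\circ g=f^m\circ\pi$ as in Lemma \ref{Reduced}. Since $\pi$ is its own pullback, it maps the $g$-tree of $\gamma$ bijectively onto the $f^m$-tree of $\pi(\gamma)$ whenever $\pi(\gamma)\notin P$, compatibly with the Galois action. For transcendental $\gamma$, this identifies the geometric iterated monodromy group of $g$ with a normal subgroup $\Gamma_0$ of $\Gamma$ of index at most $\deg\pi$. This group is transitive on all levels, and by Proposition \ref{Structure}(a) it is not virtually solvable. By the chain rule, the Lyapunov exponents of $g$ are $m$ times those of $f$. The theorem for $f$ at a point $\alpha\notin P$ follows from the theorem for $g$, applied over $L(\gamma)$ to a lift $\gamma$ of each vertex of level less than $m$.

So assume that $f$ is reduced, that $\Gamma_0=\Gamma$, and that every backward orbit of $\alpha$ is a small ray.

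\medskip
{\bf Step 2:} We prove (a). For a vertex $\beta$ write $G_\beta=G_{L(\beta)}(\beta)$. Say that a statement holds {\em in large degree} if, for some $\kappa$, it holds whenever $[L(\beta):L]\geq(2\,\rd_p(L))^\kappa$. Passing from $\beta$ to $f^j(\beta)$ divides the degree by at most $d^j$.

By Propositions \ref{Hilbert} and \ref{Structure}(b), for each $k$ we have $G_\beta A(k)\supseteq R_{k_0}'$ in large degree. The group $R'_{k_0}$ has section $\Gamma$ at some fixed level $j$, by Lemma \ref{Sections}. Applying the last inclusion at $f^j(\beta)$, with $k+j$ in place of $k$, we find that $G_\beta A(k)\supseteq\Gamma$ in large degree.

Choose $k_1$ so that the rank of $\Gamma/\Gamma(k_1)$ exceeds that of $A/\Gamma$, using Proposition \ref{Structure}. If $k\geq k_1$ and $G_\beta A(k)\supseteq\Gamma$, then the image of $G_\beta\cap\Gamma$ in $\Gamma/\Gamma(k)$ is normal, and the quotient by it has rank at most that of $A/\Gamma$. So this image moves a vertex of level $k_1$, and $(G_\beta\cap\Gamma)\Gamma(k)\supseteq R'_{k_1}$. Taking sections once more, we conclude that for each $k$,
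\[
(G_\beta\cap\Gamma)\,\Gamma(k)=\Gamma\quad\text{in large degree.}
\]
Take $k$ from Proposition \ref{Frattini}. The sections of $G_\beta\cap\Gamma$ are the groups $G_{\beta'}\cap\Gamma$ with $\beta'$ below $\beta$, and each $\beta'$ has degree at least that of $\beta$. So $G_\beta\supseteq\Gamma$ in large degree.

\medskip
{\bf Step 3:} We prove (b). Take $k$ and $n_1$ from Lemma \ref{Escape}(a), with $\epsilon=1/6$ and $T=C_1+s(1/6)$. Let $\beta,\beta'\in f^{-n}(\alpha)$ be distinct points of degree at most $D$ over $L$, and suppose that their last common ancestor has level $n'$, where $n_1\leq n'\leq n-k$. By (\ref{persist}), with probability at least $1/2$,
\[
\max\{\ell(\sigma\beta),\ell(\sigma\beta')\}>c_\psi(n-n'-k).
\]
By (\ref{elld}) and (\ref{mean}), the left side has mean at most $C\log(2D\,\rd_p(L))$. So $n-n'\leq C'\log(2D\,\rd_p(L))$. Below each of the $d^{n_1}$ vertices of level $n_1$, the number of points to be counted is therefore at most a fixed power of $2D\,\rd_p(L)$. This proves (b).

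It remains to check that $p\leq d$. For non-periodic $\alpha\in\PP^1(K)$, the set $f^{-n}(\alpha)$ has at least $d^{n-|P|}$ points. Applying (b) with $L=K_n(f,\alpha)$ and $D=1$ gives
\begin{equation}\label{wild}
d^{n-|P|}\leq\big((2+h(\alpha))\,\rd_p(K_n(f,\alpha))\big)^\kappa.
\end{equation}
If $p>d$, then $K_n(f,\alpha)/K$ is Galois of degree prime to $p$, and the right side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $f$ is not dynamically affine, Theorem \ref{UniformThm} provides $\beta$ with $G_{L(\beta)}(\beta)\supseteq\Gamma_0$. This group is a quotient of an open subgroup of $G_L(\alpha)$, so $G_L(\alpha)$ is not even virtually solvable.

Let $f$ be dynamically affine. By \cite{Milnor}, it is the quotient of an affine self-map of $E$ by a finite group commuting with that map, where $E$ is $\mathbb G_m$ or an elliptic curve. Moving the origin to a fixed point makes the map an endomorphism $m$ of degree $d$. Enlarge $K$ and $L$ by a finite extension so that all of this is defined over $K$, so that $E$ is semistable in the elliptic case, and so that $\alpha$ lifts to $a\in E(K)$. Then $a$ is not torsion, and its preimage tree under $m$ maps bijectively onto the tree of $\alpha$.

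Regard $m$ as an algebraic integer dividing $d$, and choose a place $v$ with $|m|_v<1$, of residue characteristic $p\leq d$. If $E=\mathbb G_m$, let $\mathcal G=\Qpbar^\times$ and replace $m$ by $p$. Otherwise let $\mathcal G$ be the group of $\Qpbar$-points of the formal group of $E$, and replace $a$ by a nonzero multiple lying in $\mathcal G$. In both cases $m$ is surjective on $\mathcal G$. The iterated preimages of $a$ in $\mathcal G$ generate a $p$-adic Lie extension $M/K_v$ contained in $K_v\cdot K_\infty(f,\alpha)$.

Since $\rd_p(L)<\infty$, monotone convergence gives an embedding of $L$ over $v$ for which the finite subextensions of $K_vL/K_v$ have bounded different. So $K_vL$ is fixed by some ramification group in the upper numbering (\cite{CG}, $\S$2). By Sen's theorem \cite{Sen}, the image $I$ of that group in $\Gal(M/K_v)$ is open in the inertia subgroup. If $G_L(\alpha)$ were virtually abelian, we could shrink $I$ to an open abelian subgroup.

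The field $M^I$ is discretely valued. So $\mathcal G(M^I)$ has finite $m$-power torsion, and its infinitely $m$-divisible elements are torsion. Let $V$ be the rational $m$-adic Tate module of $\mathcal G$. Then $V^I=0$, and since $I$ is abelian, $H^1(I,V)=0$. The Kummer class of $a$ is therefore torsion, so a nonzero multiple of $a$ is infinitely $m$-divisible in $\mathcal G(M^I)$. This contradicts the fact that $a$ is not torsion.
\end{proof}

\section{Uniform bounds for arboreal Galois groups}

\begin{proof}[Proof of Corollary \ref{BoundsCor}]$\,$

{\bf(a)} Choose $k$ so that $\Gamma_0$ acts on level $k$ through a non-abelian group. If $[L(\beta):L]>d^kB^\kappa$, then Theorem \ref{UniformThm}(a) applies to $\beta'=f^k(\beta)$. So the Galois closure of $L(\beta)/L(\beta')$ is non-abelian, and $\beta\notin\PP^1(L^{\mathrm{ab}})$. By Theorem \ref{UniformThm}(b), the set $f^{-n}(\alpha)$ contains such a point as soon as $d^{n-|P|}>(d^kB^{\kappa+1})^\kappa$.

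{\bf(b)} Put $B_1=(2+h(\alpha))[L:\QQ]$, so that $B\leq pB_1$ by (\ref{rd}). Call a vertex {\em low} if its degree over $L$ is less than $B^\kappa$. The number of low vertices at each level is at most a fixed power of $B_1$. By (\ref{small}), applied to rays starting at the level $n_0$ from the proof of Theorem \ref{UniformThm}, the level of a low vertex is also at most a fixed power of $B_1$. This bounds their total number. Since $\Gamma_0$ is transitive on all levels, the descendants at any given level of a vertex which is not low are conjugate over $L$. So the number of orbits on $f^{-n}(\alpha)$ is at most $d+1$ times the number of low vertices.

{\bf(c)} This is (\ref{wild}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{PreperCor}]
Let $d$ be a power of $p$. After enlarging $K$ and conjugating, $f$ is monic and fixes $0$. By a theorem of Epstein \cite{Epstein}, at every place $v\mid p$ the coefficients of $f$ are integral and $f\equiv x^d$ modulo a uniformizer $\varpi$ of $K_v$. So $\mu_v$ is the point mass at the Gauss point, $\lambda_v<0$, and Theorem \ref{UniformThm} applies with this $p$. The polynomials $f^n(x)-x$ have separable reduction. Hence periodic points generate extensions of $K$ unramified above $p$, and each residue class contains at most one of them.

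Let $\beta$ have preperiod $n\geq1$, and for $0\leq j\leq n$ put $\beta_j=f^{n-j}(\beta)$. Let $\gamma_j$ be the point in the cycle of $\beta_0$ with $f^j(\gamma_j)=\beta_0$. Take $\alpha=\beta_1$ and $L=K(\beta_1)$. Then $h(\alpha)$ is bounded independently of $\beta$, and by (\ref{rd}) so is $\rd_p(L)$. It remains to show that $[L(\beta):L]\to\infty$ with $n$, uniformly in $\beta$.

For $j\geq1$ let $s_j=-\log|\beta_j-\gamma_j|_v$. This is positive, because $f$ is injective on the residue field. We have $s_1\leq-\log|f'(\gamma_1)|_v$, and the right side is constant unless $\gamma_1$ is one of the finitely many periodic points sharing a residue class with a critical point. So $s_1$ is bounded uniformly. Since $f(\gamma_j+z)-f(\gamma_j)\equiv z^d\pmod{\varpi z}$, we have
\[
s_j\leq\max\{s_{j-1}/d,\ s_{j-1}+\log|\varpi|_v\}\qquad(j\geq2).
\]
Thus $s_n\to0$ uniformly. The ramification index of $L(\beta)/K$ above $v$ therefore tends to infinity uniformly, while that of $L/K$ is at most $d$.
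\end{proof}

\end{document}
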